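\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf A short proof of Chepoi's characterization}
\smallskip
\centerline{\Large\bf of isometric subgraphs of Johnson graphs}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent{\bf Abstract.} {\footnotesize Chepoi proved that a graph, finite or infinite, embeds isometrically into a Johnson graph exactly when it satisfies a wallspace condition and an atom graph condition. We give a short self--contained proof of this theorem. The wallspace condition expresses the difference of the distances to the ends of an edge through the indicator functions of two halfspaces. This turns the atom graph condition into one identity on pairs of edges. The identity can be read off from an embedding, and summing it along two shortest paths gives the embedding back.}

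\section{Introduction}

\subsection{Basic notions}
Graphs are simple and may be infinite. Throughout, $G=(V,E)$ is a connected graph with shortest--path distance $d$; auxiliary graphs need not be connected. We write $I(x,y)$ for the set of vertices lying on shortest $(x,y)$--paths. A set $H\subseteq V$ is {\it convex} if $I(x,y)\subseteq H$ whenever $x,y\in H$, and it is a {\it halfspace} if both $H$ and $V\setminus H$ are convex. The indicator function of $H$ is denoted by $\chi_H$. A {\it wall} is a partition of $V$ into two parts.

For an integer $m\ge 1$, the vertices of the {\it Johnson graph} $J(m,\Lambda)$ are the $m$--element subsets of $\Lambda$, and an edge exchanges one element for another. The distance between $X$ and $Y$ is therefore $m-|X\cap Y|=\frac12|X\triangle Y|$. An {\it isometric embedding} of one graph into another is a map of vertices that preserves all distances.

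\subsection{Distance--preserving subgraphs of hypercubes}
To an oriented edge $e=uv$ of $G$ we attach the function
\begin{align*}
f_e(x):=d(x,u)-d(x,v). \tag{1}
\end{align*}
The sets on which $f_e$ equals $-1$, $0$, and $1$ are denoted by $W(u,v)$, $W_=(u,v)$, and $W(v,u)$, respectively. By a theorem of Djokovi\'c \cite{Dj}, {\it the isometric subgraphs of hypercubes are the bipartite graphs in which all sets $W(u,v)$ are convex.} In such a graph $W_=(u,v)$ is empty and each edge determines one wall. In an isometric subgraph of a Johnson graph each edge will determine two walls, possibly equal.

\subsection{Atom graph}
For ordered pairs of vertices $uv$ and $xy$, adjacent or not, let
$$\ip{uv}{xy}:=d(u,y)+d(v,x)-d(u,x)-d(v,y).$$
This product is symmetric in its two arguments. It is also {\it additive}: $\ip{uv}{xy}+\ip{uv}{yz}=\ip{uv}{xz}$. For an oriented edge $e$ we have
\begin{align*}
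\ip{e}{xy}=f_e(y)-f_e(x)\in\{0,\pm1,\pm2\}. \tag{2}
\end{align*}
For edges $e,e'$, one writes $e\theta_1e'$ if $\ip{e}{e'}=\pm2$ and $e\theta_2e'$ if $\ip{e}{e'}=\pm1$.

Fix a {\it basepoint} $b\in V$. An edge is {\it vertical} if its ends are at different distances from $b$. We always orient a vertical edge $uv$ away from $b$, so that $b\in W(u,v)$. When $\theta_1$ is an equivalence relation on the vertical edges, its classes are the vertices of the {\it atom graph} $\Sigma$. Two classes are adjacent if every edge of one is in relation $\theta_2$ with every edge of the other. Atom graphs come from Shpectorov's work on $\ell_1$--graphs \cite{Shp}; see also \cite{DeSh} and \cite[Chapter 21]{DeLa}. The {\it line--graph} $L(D)$ of a graph $D$ is the intersection graph of the edges of $D$, viewed as two--element sets.

\subsection{Main result}
Our purpose is to give a simpler proof of the following theorem.

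\begin{theorem}[Chepoi \cite{Ch}]
A connected graph $G$ has an isometric embedding into some Johnson graph if and only if both of the following hold.
\begin{itemize}
\item[(WC)] For every edge $uv$, the set $W_=(u,v)$ induces at most two connected components $W'$ and $W''$ (a missing component is taken to be empty), and both sides of each of the walls
$$\{W(u,v)\cup W',\ W(v,u)\cup W''\},\qquad \{W(u,v)\cup W'',\ W(v,u)\cup W'\}$$
are convex.
\item[(AGC)] For some basepoint, $\Sigma$ is isomorphic to $L(D)$, where $D$ is a bipartite graph one of whose two parts is finite.
\end{itemize}
In that case {\rm (AGC)} holds for every basepoint.
\end{theorem}

Both directions of our proof pass through a {\it labeling condition} at the basepoint $b$:
\begin{itemize}
\item[(L)] {\it There are disjoint sets $A$ and $B$, with $B$ finite, and a label $\gamma(e)=\{i,j\}$ with $i\in B$, $j\in A$ for each vertical edge $e$, such that}
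\begin{align*}
\ip{e}{e'}=|\gamma(e)\cap\gamma(e')|\quad\text{\it for all vertical edges } e,e'. \tag{3}
\end{align*}
\end{itemize}

Identity (3) is not new. It is a step in the sufficiency proof of \cite{Ch}, which follows \cite{Shp}, and the embedding we obtain is the one constructed there. The simplification lies in how (3) is reached and used. First, we write the two walls of an edge $e$ as a formula for $f_e$. This replaces the study of the mutual positions of two edges in \cite[(2.1)--(2.4)]{Ch}. Second, we use (3) for necessity as well, where it is a one--line computation. This removes the four--case comparison of $\Sigma$ with a line--graph in \cite[(2.9)--(2.10)]{Ch}. Third, one double sum of (3) gives the sizes of the images and their distances together. It is a closed form of Shpectorov's induction, and it replaces the spanning tree, the recursive construction, and the induction of \cite[(2.12)--(2.13)]{Ch}. Summing the product along paths is a device of Graham and Winkler \cite{GrWi}, and viewing it as a scalar product is familiar from the work of Terwilliger and Deza \cite{TeDe}. No result of these papers is assumed in the proof of Theorem 1.

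The application to matroids in \cite{Ch} also becomes immediate. The {\it basis graph} of a matroid on a finite set is the graph on its bases in which an edge exchanges one element for another. The {\it interval condition} (IC) of Maurer \cite{Mau} requires that $I(x,y)$ induce a square, a square pyramid, or an octahedron whenever $d(x,y)=2$.

\begin{corollary}[Chepoi \cite{Ch}]
The basis graphs of matroids are exactly the finite connected graphs satisfying {\rm (WC)} and {\rm (IC)}.
\end{corollary}

\section{Proof of Theorem 1}

\subsection{Properties of graphs satisfying (WC)}
Assume that $G$ satisfies (WC). For an oriented edge $e=uv$, consider the halfspaces $H_1:=W(v,u)\cup W'$ and $H_2:=W(v,u)\cup W''$. A vertex of $W(u,v)$, $W_=(u,v)$, or $W(v,u)$ lies in none, one, or both of them, respectively. Thus
\begin{align*}
f_e=\chi_{H_1}+\chi_{H_2}-1. \tag{4}
\end{align*}

\medskip
(2.1) {\it Let $e=uv$ and $e'=u'v'$ be oriented edges.

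{\rm (a)} If both are vertical, then $\ip{e}{e'}\ge0$.

{\rm (b)} $\ip{e}{e'}=2$ if and only if $f_e=f_{e'}$.}

\medskip
{\it Proof.} Let $H$ be either of the halfspaces in (4).

(a) We have $b\notin H$ and $u'\in I(b,v')$, so $v'\notin H$ implies $u'\notin H$. Hence $f_e(u')\le f_e(v')$ by (4), and (2) gives the claim.

(b) If $f_e=f_{e'}$, then $\ip{e}{e'}=\ip{e'}{e'}=2$. Conversely, let $\ip{e}{e'}=2$. By (2) and (4), $v'\in H$ and $u'\notin H$. Every $x\in W(u',v')$ lies outside $H$, because $u'\in I(x,v')$. Every $x\in W(v',u')$ lies in $H$, because $v'\in I(x,u')$. So (4) shows that $f_e$ and $f_{e'}$ agree wherever $f_{e'}\ne0$. By symmetry they agree wherever $f_e\ne0$, and hence everywhere. $\Box$

\medskip
(2.2) {\it For every basepoint $b$ the atom graph is defined, and {\rm (AGC)} holds at $b$ if and only if {\rm (L)} does.}

\medskip
{\it Proof.} By (2.1), vertical edges satisfy $e\theta_1e'$ exactly when $f_e=f_{e'}$, which is an equivalence relation. By (2) and symmetry, $\ip{e}{e'}$ depends only on the classes of $e$ and $e'$. Being nonnegative, it equals $2$, $1$, or $0$ according as these classes are equal, adjacent in $\Sigma$, or neither. Likewise, two edges of a graph $D$ have $2$, $1$, or $0$ common ends according as they are equal, adjacent in $L(D)$, or neither. Thus (3) says precisely that $\gamma$ induces an isomorphism from $\Sigma$ onto $L(D)$, where $D$ is the bipartite graph with parts $A,B$ whose edges are the labels. $\Box$

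\subsection{Necessity}
In view of (2.2), the next statement gives (WC), and (AGC) for every basepoint.

\medskip
(2.3) {\it If $G$ has an isometric embedding $\varphi$ into $J(m,\Lambda)$, then $G$ satisfies {\rm (WC)}, and {\rm (L)} holds at every basepoint.}

\medskip
{\it Proof.} For $x\in V$ and $k\in\Lambda$, put $x_k=1$ if $k\in\varphi(x)$ and $x_k=0$ otherwise. Then $2d(x,y)=\sum_k|x_k-y_k|$. So for $z\in I(x,y)$ the triangle inequality is tight in each coordinate, and $x_k=y_k$ forces $z_k=x_k$. Hence each coordinate splits $V$ into two convex sets.

Let $e=uv$ be an oriented edge, with $\varphi(v)$ obtained from $\varphi(u)$ by deleting $i$ and inserting $j$. Since $d(x,y)=m-|\varphi(x)\cap\varphi(y)|$, we have
\begin{align*}
f_e(x)=x_j-x_i. \tag{5}
\end{align*}
In terms of the convex sets $Q_{st}:=\{x\in V: x_i=s,\ x_j=t\}$, this reads
$$W(u,v)=Q_{10},\qquad W(v,u)=Q_{01},\qquad W_=(u,v)=Q_{11}\cup Q_{00}.$$
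Nonempty convex sets are connected, and no edge joins $Q_{00}$ to $Q_{11}$ because an edge inserts only one element. So we may take $W'=Q_{11}$ and $W''=Q_{00}$. The two walls in (WC) are then the splits of $V$ by the coordinates $i$ and $j$. This proves (WC).

Given $b$, set $B:=\varphi(b)$ and $A:=\Lambda\setminus B$. If $e$ is vertical, then $b\in Q_{10}$, that is, $i\in B$ and $j\in A$. Put $\gamma(e):=\{i,j\}$. Along any vertical edge $e'=u'v'$, the coordinates in $A$ do not decrease, those in $B$ do not increase, and exactly those in $\gamma(e')$ change. By (2) and (5),
$$\ip{e}{e'}=(v'_j-u'_j)+(u'_i-v'_i)=|\gamma(e)\cap\gamma(e')|.\quad\Box$$

\subsection{Sufficiency}
By (2.2), conditions (WC) and (AGC) give (L) at some basepoint $b$. Adding an unused element to $B$ if necessary, we may assume that $B\ne\emptyset$.

\medskip
(2.4) {\it If {\rm (L)} holds with $B\neq\emptyset$, then $G$ embeds isometrically into $J(|B|,A\cup B)$.}

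\medskip
{\it Proof.} For each vertex $x$ choose any shortest path $P_x$ from $b$ to $x$. Its edges are vertical; let $S_x$ be the union of their labels. By additivity in both arguments and (3),
\begin{align*}
d(b,x)+d(b,y)-d(x,y)=\ip{bx}{by}=\sum_{e\in P_x}\sum_{e'\in P_y}|\gamma(e)\cap\gamma(e')|. \tag{6}
\end{align*}
For $y=x$ the left side is $2d(b,x)$, which the terms with $e=e'$ already contribute. So the labels along $P_x$ are pairwise disjoint. Consequently $S_x$ has exactly $d(b,x)$ elements in each of $A$ and $B$, and for all $x,y$ the right side of (6) equals $|S_x\cap S_y|$. The set $\varphi(x):=B\triangle S_x$ therefore has $|B|$ elements, and (6) gives
$$|\varphi(x)\triangle\varphi(y)|=|S_x|+|S_y|-2|S_x\cap S_y|=2d(x,y).\quad\Box$$

\medskip
Theorem 1 is proved.

\subsection{Proof of Corollary 1}
As in \cite{Ch}, we use the following result of Maurer \cite{Mau}, in the form given by Chalopin, Chepoi, and Osajda \cite[Theorem 1]{ChChOs}: {\it a finite connected graph is a basis graph if and only if it satisfies {\rm (IC)} and}
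\begin{align*}
d(x,u_1)+d(x,u_3)=d(x,u_2)+d(x,u_4) \tag{7}
\end{align*}
{\it for every vertex $x$ and every induced $4$--cycle $u_1u_2u_3u_4$.} By the exchange axiom, a basis graph embeds isometrically into a Johnson graph, so it satisfies (WC) as well as (IC). Conversely, the opposite edges $e=u_1u_2$ and $e'=u_4u_3$ of an induced $4$--cycle have $\ip{e}{e'}=2+2-1-1=2$. Under (WC), (2.1)(b) gives $f_e=f_{e'}$, which is (7). $\Box$

\section{Concluding remarks}

\medskip
(3.1) The embedding in (2.4) does not depend on the chosen paths. For a vertical edge $e=uv$, summing (3) over $e'\in P_x$ gives $|\gamma(e)\cap S_x|=\ip{e}{bx}=f_e(x)+1$. Thus $\gamma(e)\subseteq S_x$ exactly when $x\in W(v,u)$. As $S_x$ is a union of labels,
$$\varphi(x)=B\,\triangle\,\bigcup\{\gamma(uv): uv\text{ is vertical and }x\in W(v,u)\}.$$
The description of the wallspace in \cite{Ch} is contained in the proof of (2.3): in any embedding, the two coordinates exchanged along an edge define the two walls that (WC) assigns to this edge.

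\medskip
(3.2) The sufficiency proof uses (WC) only through (4), and only for vertical edges. So Theorem 1 remains true if (WC) is replaced by the following weaker requirement at the basepoint of (AGC): {\it for every vertical edge $e$, the function $f_e+1$ is the sum of the indicator functions of two halfspaces.} Neither the other edges nor the connected components of $W_=(u,v)$ need to be examined.

\end{document}
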